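\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\af{\mathbb{A}}
\newcommand\p{\mathbb{P}}
\newcommand\gm{\mathbb{G}_m}
\newcommand\lam{\Lambda}
\newcommand\oo{\mathcal{O}}
\newcommand\sinf{\Sigma^{\infty}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\id{id}

\begin{document}

\title{On simple homotopy modules and the connectivity\\ of motives of compact spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Bachmann and Bondarko: over a perfect field $k$, the motive of a compact object $E$ of $SH_\lam(k)$ detects the homotopy connectivity of $E$, provided that $k$ is non-orderable or $E$ is $2$-torsion. The characteristic of $k$ and the ring $\z\subset\lam\subset\q$ are arbitrary. We deduce the theorem from the following fact, valid over every perfect field: on a simple homotopy module, either the Hopf map $\eta$ is zero, or both $\eta$ and $2$ are invertible. The proof needs neither the slice filtration nor the Milnor conjecture, and there is no reduction to base fields of finite cohomological dimension.
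\end{abstract}

\tableofcontents

\section*{Introduction}

Let $k$ be a perfect field and let $M:SH(k)\to DM(k)$ be the functor that takes a motivic spectrum to its motive. This functor kills the Hopf map $\eta$, and it is not conservative. The central result of Bondarko's paper \cite[Theorem 2.3.1]{bon} says that it behaves much better on compact objects. Let $\lam$ be a subring of $\q$ and let $E$ be a compact object of the $\lam$-linear category $SH_\lam(k)$. If $k$ is non-orderable or $E$ is $2$-torsion, then
\[M(E)\in DM_\lam(k)_{\ge r}\quad\Longrightarrow\quad E\in SH_\lam(k)_{\ge r}\]
for the homotopy $t$-structures. We give a new proof of this statement in its full generality (Theorem \ref{tmain}).

In \cite{bon} the statement is reduced, by a continuity argument, to fields of finite (virtual) cohomological $2$-dimension. For these it is proved in Theorem 16 and Lemma 19 of Bachmann's paper \cite{bach}. Bachmann uses a theorem of D\'eglise \cite{deg} to show that a counterexample would give a homotopy module on which $\eta$ is surjective. The main work is to prove that this module vanishes. It rests on Levine's description of the slice filtration through the homotopy coniveau tower, and on Voevodsky's solution of the Milnor conjectures. To avoid inverting the characteristic, a second filtration is constructed in a long appendix. Another argument for non-orderable fields is sketched in \cite[\S3.2]{bon}. It inverts the characteristic and uses Levine's slice convergence theorem \cite{lev}, which depends on the Bloch--Kato conjecture; see \cite{beo} for later convergence results.

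We keep Bachmann's use of D\'eglise's theorem and replace the rest. As in the usual proof of Nakayama's lemma, compactness gives a \emph{simple} quotient $F$ of the lowest homotopy module of $E$. One has to exclude the possibility that $\eta$ is invertible on $F$ and $2F=0$. This takes two steps.
\begin{itemize}
\item In this situation a product $[a_1]\cdots[a_i]$ kills $F_*(L)$ as soon as $i$ exceeds the transcendence degree $d(L)$ of $L/k$. The corresponding Pfister form need not vanish, but some external power of it is divisible by $2$. For a simple module this is enough.
\item In any homotopy module, the sections of degree $j$ that are killed, over all fields $L$, by all products of more than $d(L)-j$ symbols form a submodule. This is a computation on the projective line.
\end{itemize}
By the first step this submodule contains $F_0$, so it equals $F$. But then $F_j(L)=0$ for $j>d(L)$, which is impossible if $\eta$ is invertible.

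The idea of playing long symbols against the dimension of a field comes from \cite{lev} and \cite{bach}, and our submodule is a substitute for the filtrations considered there. The point is that it is defined by annihilators rather than by generators, so we need no formulas for transfers and no moving lemmas. Besides D\'eglise's theorem, we use homotopy purity, Morel's foundational results on homotopy modules (these underlie the earlier proofs too), and classical facts on quadratic forms.

The paper is arranged as follows. In \S\ref{sprel} we state the results that we quote and prove two elementary lemmas. In \S\ref{smain} we carry out the two steps above and prove the theorem. In \S\ref{ssupp}, which is not needed for the main result, we recover Bondarko's description of the compact objects whose motives vanish.

\section{Preliminaries}\label{sprel}

Conventions are fixed in \S\ref{snot}. In \S\ref{shm} we recall homotopy modules and their residues, and in \S\ref{switt} we prove a nilpotence lemma for Pfister forms.

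\subsection{Notation and conventions}\label{snot}

\begin{itemize}
\item The base field $k$ is perfect, of characteristic $p\ge0$. A \emph{function field} is a finitely generated extension of $k$. We write $d(L)$ for the transcendence degree of $L$ over $k$. A field is \emph{non-orderable} if $-1$ is a sum of squares in it.

\item Sheaves are Nisnevich sheaves of abelian groups on smooth $k$-varieties. We extend them by filtered colimits to field extensions of $k$, to henselian local rings of smooth varieties, and to open subschemes of $\p^1_K$ for function fields $K$. Evaluation at these fields and henselian rings is exact.

\item We write $\{i\}$ for the tensor product with the $i$th power of the pointed object $\gm$. The \emph{homotopy $t$-structures} on $SH(k)$ and $DM(k)$ are generated by the objects $\sinf X_+\{i\}$ and by their motives, for $X$ smooth and $i\in\z$. The indexing is homological, and $H_m$ denotes homology with values in the heart. The right adjoint of $M$ is denoted by $U$.

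\item Let $S$ be a set of primes and $\lam=\z[S^{-1}]$. An object is \emph{$\lam$-linear} if the primes in $S$ act on it invertibly. We identify $SH_\lam(k)$ and $DM_\lam(k)$ with the full subcategories of $\lam$-linear objects. The functor $M$ and the truncation functors preserve these subcategories. Their restrictions are the $\lam$-linear motivization functor and homotopy $t$-structures of \cite{bon}.

\item The category $SH^c_\lam(k)$ of compact objects of $SH_\lam(k)$ is the thick subcategory generated by the objects $\sinf X_+\{i\}\otimes\lam$. In particular, its objects are bounded below. An object $E$ is \emph{$2$-torsion} if $2^n\id_E=0$ for some $n$.

\item $W(L)$ is the Witt ring of symmetric bilinear forms over $L$. An \emph{$i$-fold Pfister form} is a product $\langle1,-a_1\rangle\cdots\langle1,-a_i\rangle$ with $a_s\in L^\times$.
\end{itemize}

\subsection{On homotopy modules}\label{shm}

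A sheaf $G$ is \emph{strictly $\af^1$-invariant} if all the presheaves $H^n(-,G)$ are $\af^1$-invariant. We write $G_{-1}(X)$ for the kernel of the restriction $G(\gm\times X)\to G(1\times X)$. A \emph{homotopy module} $F$ is a sequence $(F_j)_{j\in\z}$ of strictly $\af^1$-invariant sheaves together with isomorphisms $F_j\cong(F_{j+1})_{-1}$. It is \emph{simple} if it has exactly two submodules (that is, subobjects), $0$ and $F$.

\begin{pr}\label{pknown}
Let $F$ be a homotopy module and $X$ a smooth variety.
\begin{enumerate}
\item\label{iheart} The homotopy $t$-structure on $SH(k)$ is non-degenerate, and its heart is the category of homotopy modules. Kernels in it are computed on sections, and $\Hom(\sinf X_+,F\{j\}[n])=H^n(X,F_j)$.

\item\label{iunr} A section of $F_j$ over $X$ that vanishes at the generic points is zero.

\item\label{imw} On $F_*(X)$ there are natural operators $[a]$ of degree $1$, for $a\in\oo(X)^\times$, and $\eta$ of degree $-1$. They are induced by $a:X\to\gm$ and by the Hopf map. The structure isomorphisms are given by $y\mapsto[t]y$, where $t$ is the coordinate on $\gm$; thus
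\[F_{j+1}(\gm\times X)=F_{j+1}(X)\oplus[t]F_j(X).\]
For a field $L$ these operators make $F_*(L)$ a module over the Milnor--Witt ring $K^{MW}_*(L)$. In this ring $\eta$ is central, and
\[[1]=0,\qquad[a][b]=\epsilon[b][a],\qquad[a^{-1}]=\epsilon[a],\]
where $\epsilon=-\langle-1\rangle$ is central and $\epsilon^2=1$. If $\eta$ is invertible on $F$, then $K_0^{MW}(L)$ acts through its quotient $W(L)$, and $\eta[a]$ acts as $-\langle1,-a\rangle$.

\item\label{istrong} If $G$ is a sheaf such that $H^0(-,G)$ and $H^1(-,G)$ are $\af^1$-invariant, then $G$ is strictly $\af^1$-invariant.

\item\label{ideg} If $\eta$ acts on $F$ as zero, then $F\cong U(G)$ for some $G$ in the heart of $DM(k)$. Hence, by adjunction, $\Hom(E,F[m])=0$ for any $E\in SH(k)$ such that $M(E)\in DM(k)_{\ge m+1}$.
\end{enumerate}
\end{pr}
\begin{proof}
The first four assertions are due to Morel. For \ref{iheart}, see \cite[\S5.2]{mor04}; for \ref{iunr}, see \cite[Lemma 6.4.4]{mor05}; for \ref{imw}, see \cite[\S6]{mor04} and \cite[\S3.1]{mor12}. Assertion \ref{istrong} is \cite[Theorem 5.46]{mor12}; see also \cite[Theorem 1.7]{bach24}. Assertion \ref{ideg} is D\'eglise's \cite[Theorem 1.3.4]{deg}.
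\end{proof}

A \emph{symbol of length $i\ge0$} over a field $L$ is a product $[a_1]\cdots[a_i]$ with $a_s\in L^\times$. The symbol of length $0$ is $1$.

The next lemma is standard. In it $\oo$ is the henselian local ring of a smooth variety $V$ at a point $z$ of codimension one, with fraction field $L$, residue field $\kappa$, and uniformizer $\pi$. An element of $F_*(L)$ is called \emph{regular} if it lies in the subgroup $F_*(\oo)$. A bar denotes restriction to $\kappa$.

\begin{lem}\label{lres}
\begin{enumerate}
\item\label{icoef} $\oo$ is isomorphic to the henselization $\kappa[t]^h_{(t)}$, with $\pi$ corresponding to $t$.
\item\label{ireg} For $y\in F_*(\oo)$, the element $[\pi]y$ is regular if and only if $\bar y=0$.
\item\label{iunit} If $u\in\oo^\times$ and $\bar u=1$, then $[u]y$ is regular for every $y\in F_*(L)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $k$ is perfect, after passing to an \'etale neighbourhood of $z$ we can assume that $\pi$ is a function on $V$, that its zero scheme $Z$ is smooth, and that there is a retraction $\rho:V\to Z$ (see \cite[\S1.6]{bach24}). Then $(\pi,\rho):V\to\af^1\times Z$ is \'etale at $z$. This gives \ref{icoef}.

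The homotopy purity theorem (\cite[\S3, Theorem 2.23]{mv}, \cite[Theorem 3.23]{hoy}) identifies $V/(V\setminus Z)$ with the Thom space of the normal bundle of $Z$, naturally for transversal morphisms of smooth pairs. The normal bundle is trivialized by $\pi$, so the localization sequence becomes
\[0\to F_j(\oo)\to F_j(L)\stackrel{\partial}{\to}F_{j-1}(\kappa).\]
For the pair $(\af^1\times V,0\times V)$ the boundary map sends $[t]y$ to $y$. Pulling back along $(\pi,\id):V\to\af^1\times V$, we get $\partial([\pi]y)=\bar y$. This gives \ref{ireg}.

By \ref{icoef}, the map $F_*(\oo)\to F_*(\kappa)$ is onto. So any $y\in F_*(L)$ equals $y'+[\pi]y''$ with $y'$ and $y''$ regular. Then $[u]y=[u]y'+[\pi]\epsilon[u]y''$. This is regular by \ref{ireg}, because $[\bar u]=0$.
\end{proof}

\subsection{On Witt rings}\label{switt}

We need the following classical facts; see \cite[Chapters VII, VIII, X, XI]{lam} and, for characteristic $2$, \cite[\S6]{ekm}.

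\begin{pr}\label{pforms}
\begin{enumerate}
\item\label{ipf} An isotropic Pfister form is zero in the Witt ring. The Witt ring of a non-orderable field is killed by a power of $2$.
\item\label{itsen} (Tsen--Lang) In characteristic $\ne2$, over a field of transcendence degree $d$ over an algebraically closed field, every form of dimension $>2^d$ is isotropic.
\item\label{iker} In characteristic $\ne2$, the map $W(L)\to W(L')$ is injective if $[L':L]$ is odd (Springer). If $L'=L(\sqrt a)$, its kernel is the ideal generated by $\langle1,-a\rangle$.
\end{enumerate}
\end{pr}

\begin{lem}\label{lnil}
Let $K$ be a function field and let $\phi$ be an $i$-fold Pfister form over $K$, where $i>d(K)$. Then there is an $n\ge1$ such that
\[\sigma_1(\phi)\cdots\sigma_n(\phi)\in2W(L)\]
for every field $L/k$ and all $k$-embeddings $\sigma_1,\dots,\sigma_n:K\to L$.
\end{lem}
\begin{proof}
If $p=2$, then $[K:K^2]=2^{d(K)}<2^i$. So the diagonal entries of $\phi$ are linearly dependent over $K^2$, that is, $\phi$ is isotropic. Hence $\phi=0$ in $W(K)$, and we take $n=1$.

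Let $p\ne2$. By Proposition \ref{pforms}(\ref{ipf},\ref{itsen}), $\phi$ vanishes over the compositum $K\bar k$. Hence it vanishes over $Kk'$ for some finite Galois extension $k'/k$ containing $\sqrt{-1}$. Take $n=[k':k]$. Each $\sigma_s$ extends to an embedding of $Kk'$ into $L'=Lk'$, so each $\sigma_s(\phi)$ vanishes over $L'$.

Put $L_0=L(\sqrt{-1})$. A Sylow $2$-subgroup of $\operatorname{Gal}(L'/L_0)$, of order $2^e\le n$, gives a tower $L_0\subset L_1\subset\dots\subset L_{e+1}=L'$ whose first step has odd degree and whose other steps are quadratic. Restriction of Witt rings is injective at the first step. At each of the other steps its kernel has square zero, since $\langle1,-a\rangle^2=2\langle1,-a\rangle$ and $2=0$ in $W(L_0)$. So the kernel of $W(L_0)\to W(L')$ has vanishing $2^e$th power. Therefore our product lies in the kernel of $W(L)\to W(L_0)$, which is $2W(L)$.
\end{proof}

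\section{Main results}\label{smain}

In \S\ref{ssmall} we construct a submodule in an arbitrary homotopy module. In \S\ref{ssimple} we apply it to simple modules, and in \S\ref{sconn} we deduce the connectivity theorem.

\subsection{The submodule of small sections}\label{ssmall}

Let $F$ be a homotopy module.

\begin{defi}\label{dsmall}
Let $K$ be a function field. An element $y\in F_j(K)$ is \emph{small} if $\alpha y=0$ in $F_*(L)$ for every finitely generated extension $L/K$ and every symbol $\alpha$ over $L$ of length $>d(L)-j$.

For a smooth variety $X$, let $N_j(X)\subset F_j(X)$ be the group of sections whose values at all points of the scheme $X$ are small.
\end{defi}

The same vanishing then holds for every $L/K$ of finite transcendence degree, since a symbol is defined over a finitely generated subextension. Smallness is preserved by extensions of function fields, and points lift along Nisnevich covers without change of residue field. So $N_j$ is a subsheaf of $F_j$.

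\begin{pr}\label{psmall}
The sheaves $N_j$ form a submodule $N$ of $F$.
\end{pr}
\begin{proof}
\emph{Step 1. A section $y\in F_j(X)$ that is small at the generic points is small at every point $z$.}

We use induction on the codimension $c>0$ of $z$. Near $z$, the vanishing of $c-1$ regular parameters defines a smooth subvariety $V$, and $y$ is small at its generic point by induction. Let $K/k(z)$ be finitely generated, and let $\alpha$ be a symbol over $K$ of length $>d(K)-j$. By Lemma \ref{lres}(\ref{icoef}) we can pull $y$ back along
\[\oo^h_{V,z}\cong k(z)[t]^h_{(t)}\to K[t]^h_{(t)}.\]
The fraction field $L$ of the last ring contains $k(V)$, and $d(L)=d(K)+1$. Hence $[t]\alpha y=0$ in $F_*(L)$. By Lemma \ref{lres}(\ref{ireg}), $\alpha\bar y=0$ in $F_*(K)$, as required.

It follows that for a function field $K$ the stalk $N_j(K)$ consists of all small elements. Let $Q$ be the quotient sheaf $F_j/N_j$. It also follows that a section of $Q$ vanishing at the generic points is zero. Indeed, it lifts to $F_j$ on a Nisnevich cover, and the lift is generically small, hence lies in $N_j$.

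\smallskip
\emph{Step 2. The sheaf $Q$ is $\af^1$-invariant.}

Put $A=\p^1\setminus\{1\}\cong\af^1$, and let $t$ be the coordinate on $\p^1$. By \cite[Lemma 2.16]{mvw} it suffices to show that $q(0)=q(\infty)$ in $Q(X)$ for all smooth connected $X$ and all $q\in Q(A\times X)$. Let $K/k(X)$ be finitely generated, and let $\alpha$ be a symbol over $K$ of length $>d(K)-j$. As $\alpha$ kills $N_j(K)$, it induces a map $Q(K)\to F_*(K)$. By Step 1, we only have to show that $\alpha q(0)=\alpha q(\infty)$ in $F_*(K)$.

Pull $q$ back to $A_K$. For a closed point $z$ of $\p^1_K$, let $\oo_z$ be its henselian local ring and $L_z$ the fraction field of $\oo_z$. Lift $q$ to $s\in F_j(K(t))$ and, for each closed $z\in A_K$, to $s_z\in F_j(\oo_z)$. Then $s-s_z\in N_j(L_z)$. Since $d(L_z)=d(K)+1$, this difference is killed by $[t]\alpha$. So the element $w=[t]\alpha s$ satisfies
\[w=[t]\alpha s_z\quad\text{in }F_*(L_z)\qquad\text{for all closed }z\in A_K.\]
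In particular, $w$ is regular at every $z\ne0,1,\infty$. It is regular at $z=1$ too, by Lemma \ref{lres}(\ref{iunit}). By Nisnevich descent $w$ is a section over $\mathbb{G}_{m,K}$, and so
\[w=w_0+[t]w_1\qquad\text{with }w_0,w_1\in F_*(K).\]
Thus for $z=0$ and $z=\infty$ the element $[t](\alpha s_z-w_1)=w_0$ is regular at $z$. Now $t$ is a uniformizer at $0$, while $t^{-1}$ is a uniformizer at $\infty$ and $[t]=\epsilon[t^{-1}]$. Lemma \ref{lres}(\ref{ireg}) gives $\alpha\bar s_0=w_1=\alpha\bar s_\infty$, which is the equality we wanted.

\smallskip
\emph{Step 3. The sheaf $N_j$ is strictly $\af^1$-invariant.}

For a sheaf $G$ and a smooth $X$, let $\tilde H^n(G)$ be the kernel of the split surjection $H^n(\af^1\times X,G)\to H^n(0\times X,G)$. We have an exact sequence
\[0\to\tilde H^0(N_j)\to\tilde H^0(F_j)\to\tilde H^0(Q)\to\tilde H^1(N_j)\to\tilde H^1(F_j).\]
The terms for $F_j$ vanish, and so does $\tilde H^0(Q)$ by Step 2. Hence $\tilde H^0(N_j)=\tilde H^1(N_j)=0$, and Proposition \ref{pknown}(\ref{istrong}) applies.

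\smallskip
\emph{Step 4. The structure isomorphism of $F$ identifies $N_j$ with $(N_{j+1})_{-1}$.}

We must show that $y\in F_j(X)$ lies in $N_j(X)$ if and only if $[t]y$ lies in $N_{j+1}(\gm\times X)$. The ``only if'' part is immediate from the definition. Conversely, take a point of $X$ with values in a function field $K$, and a symbol $\alpha$ over $K$ of length $>d(K)-j=d(K(t))-(j+1)$. Then $[t]\alpha y=0$ in $F_*(K(t))$, and so $\alpha y=0$ in $F_*(K)$ by Proposition \ref{pknown}(\ref{iunr},\ref{imw}).
\end{proof}

\begin{rema}
Step 2 is a form of the Weil reciprocity argument on $\p^1$, in the case where all the residues that would have to be transferred are zero. Step 3 is a standard device; compare the proof of \cite[Theorem 2.3]{wit}.
\end{rema}

\subsection{On simple homotopy modules}\label{ssimple}

\begin{theo}\label{tsimple}
Let $F$ be a simple homotopy module over a perfect field. Then either $\eta$ acts on $F$ as zero, or both $\eta$ and $2$ act invertibly.
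\end{theo}
\begin{proof}
Each of the morphisms $\eta:F\{1\}\to F$ and $2:F\to F$ is either zero or invertible. Suppose, for a contradiction, that $\eta$ is invertible and $2F=0$.

We claim that \emph{for any function field $K$, every symbol $\alpha=[a_1]\cdots[a_i]$ over $K$ of length $i>d(K)$ kills $F_*(K)$}.

Let $Y$ be any smooth model of $K$ on which the $a_s$ are units. Then $\alpha$ defines a morphism $\sinf Y_+\otimes F\to F\{i\}$. Its adjoint induces a morphism of homotopy modules $\mu:F\to H_0\underline{\Hom}(\sinf Y_+,F\{i\})$. On sections over a smooth $X$, this is the external product
\[\mu:F_j(X)\to F_{j+i}(Y\times X),\qquad y\mapsto\alpha\times y.\]
Let $\phi=\prod_s\langle1,-a_s\rangle$, and choose $n$ as in Lemma \ref{lnil}. Consider the $n$th iterate $\mu^n:F_j(X)\to F_{j+ni}(Y^n\times X)$. If $L$ is the residue field at a generic point of $Y^n\times X$, the projections give embeddings $\sigma_1,\dots,\sigma_n:K\to L$, and in $F_*(L)$ we have
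\[\eta^{ni}\mu^n(y)=\pm\,\sigma_1(\phi)\cdots\sigma_n(\phi)\,y\in2F_*(L)=0.\]
So $\mu^n=0$ by Proposition \ref{pknown}(\ref{iunr}). As $F\ne0$, the morphism $\mu$ cannot be injective. As $F$ is simple, $\mu=0$. Taking $X=Y$ and restricting to the diagonal, we see that $\alpha$ kills $F_*(Y)$. Since $Y$ can be taken arbitrarily small, the claim follows.

Now let $N\subset F$ be the submodule of Proposition \ref{psmall}. The claim says that $N_0=F_0$. All the $F_j$ are isomorphic via $\eta$, so $F_0\ne0$. Hence $N\ne0$, and so $N=F$. Applying Definition \ref{dsmall} to the symbol of length $0$, we get $F_j(K)=0$ for every function field $K$ and every $j>d(K)$. Since $\eta$ is invertible, $F_j(K)=0$ for all $j$. Thus $F=0$, a contradiction.
\end{proof}

\subsection{Motives detect connectivity}\label{sconn}

We can now prove \cite[Theorem 2.3.1]{bon}.

\begin{theo}\label{tmain}
Let $k$ be a perfect field, $\lam$ a subring of $\q$, and $r\in\z$. Let $E$ be an object of $SH^c_\lam(k)$ that does not belong to $SH_\lam(k)_{\ge r}$. Assume that (i) $k$ is non-orderable, or that (ii) $E$ is $2$-torsion. Then $M(E)$ does not belong to $DM_\lam(k)_{\ge r}$.
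\end{theo}
\begin{proof}
As $E$ is bounded below, there is an $m<r$ such that $E\in SH_\lam(k)_{\ge m}$ and $H=H_m(E)$ is non-zero.

Let $(G^\lambda)$ be a non-empty chain of $\lam$-linear submodules of $H$, with union $G$. Nisnevich cohomology commutes with filtered colimits. So $G$ is a $\lam$-linear submodule, and the map
\[\varinjlim\Hom(C,G^\lambda[n])\to\Hom(C,G[n])\]
is bijective for $C=\sinf X_+\{i\}\otimes\lam$ and all $n$. By the five lemma it is bijective for all $C\in SH^c_\lam(k)$. If $G=H$, it follows that the canonical morphism $E\to H[m]$ factors through some $G^\lambda[m]$; applying $H_m$, we get $G^\lambda=H$. Zorn's lemma therefore gives a maximal proper $\lam$-linear submodule of $H$. Let $F$ be the quotient by it. Then $\Hom(E,F[m])=\Hom(H,F)\ne0$, and each of $\eta$ and $2$ is either zero or invertible on $F$.

Suppose that $\eta$ is invertible on $F$. Then a power of $2$ kills $F$. This is clear in case (ii). In case (i) it holds because $W(k)$ acts on every $F_*(L)$; see Propositions \ref{pknown}(\ref{imw}) and \ref{pforms}(\ref{ipf}). Hence $2F=0$. The primes in $S$ are then odd and act on $F$ as the identity, so every submodule of $F$ is $\lam$-linear. Thus $F$ is simple, and this contradicts Theorem \ref{tsimple}.

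So $\eta$ acts on $F$ as zero. By Proposition \ref{pknown}(\ref{ideg}), $M(E)$ does not belong to $DM(k)_{\ge m+1}$. This class contains $DM_\lam(k)_{\ge r}$.
\end{proof}

\begin{coro}\label{ccons}
If $k$ is non-orderable, then $M$ is conservative on $SH^c_\lam(k)$. For any perfect $k$, it is conservative on the $2$-torsion objects of $SH^c_\lam(k)$.
\end{coro}
\begin{proof}
Both classes of objects are closed under cones. By non-degeneracy, a non-zero object lies outside $SH_\lam(k)_{\ge r}$ for some $r$. Now apply the theorem.
\end{proof}

\begin{rema}
1. Compactness was used only to find a lowest homotopy module and a simple quotient of it. Assumptions (i) and (ii) were used only to ensure that $2$ and $\eta$ are not both invertible on this quotient.

2. These assumptions cannot be omitted, as observed in \cite[Remark 2.1.2(3)]{bon}. If $k$ has an ordering, the endomorphism $2-\langle-1\rangle$ of the sphere spectrum has rank $1$ and signature $3$. Its cone is a non-zero compact object of $SH(k)$ whose motive is zero.
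\end{rema}

\section{Supplement}\label{ssupp}

The paper \cite{bon} also compares the slice filtrations on $SH_\lam(k)$ and $DM_\lam(k)$. We do not revisit this comparison. We only note that its consequence for the kernel of $M$, which is \cite[Theorem 3.1.1(III.1)]{bon}, has a direct proof as well.

\subsection{On the kernel over an arbitrary perfect field}

An object of $SH_\lam(k)$ is \emph{$n$-effective} if it lies in the localizing subcategory generated by the objects $\sinf X_+\{n\}\otimes\lam$. It is \emph{infinitely effective} if it is $n$-effective for all $n$. The same terms are used in $DM_\lam(k)$.

\begin{pr}
Let $E\in SH^c_\lam(k)$. If $M(E)=0$, then $\eta:E\{1\}\to E$ is invertible and $E$ is infinitely effective. Conversely, if $E$ is infinitely effective, and $p=0$ or $p\in S$, then $M(E)=0$.
\end{pr}
\begin{proof}
Assume that $M(E)=0$, and let $C$ be a cone of $\eta:E\{1\}\to E$. Then $C$ is bounded below and $M(C)=0$. If $C\ne0$, let $H$ be its lowest non-zero homotopy module. Proposition \ref{pknown}(\ref{ideg}), applied to $F=H/\eta H$, shows that $H=\eta H$. On the other hand, $\eta^2H=0$ by the long exact homology sequence of the cone. So $H=0$, a contradiction. Hence $E\cong E\{n\}$ for all $n$. A compact object is $n$-effective for some $n$, so $E$ is infinitely effective.

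The converse is the usual duality argument. Under our assumption on $p$, the compact object $M(E)$ lies in the thick subcategory generated by the twists of the $\lam$-linear motives of smooth projective varieties $P$ \cite[Proposition 5.5.3]{kel}. By duality, morphisms from a shift of $M(\sinf X_+)\{n\}$ to the motive of such a connected $P$ form a motivic cohomology group of $X\times P$ of weight $\dim P-n$. This group vanishes for $n>\dim P$. So for $n$ large there are no non-zero morphisms from $n$-effective objects to $M(E)$. As $M(E)$ is itself infinitely effective, its identity morphism is zero.
\end{proof}

\end{document}
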